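\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\cP}{{\mathcal P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sthm}{Theorem}[subsection]
\newtheorem{sprop}[sthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{sprob}[sthm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Toda brackets generate the homotopy groups of spheres]
{Unstable higher Toda brackets generate the homotopy groups of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55Q35, 55Q40; Secondary 55P65, 55S12}
\keywords{Unstable higher Toda bracket, Composition method, Homotopy groups of spheres, Coextension, Goodwillie tower}

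\begin{abstract}
We prove that Toda's composition method, supplemented by unstable $n$-fold Toda brackets, reaches every element of the homotopy groups of spheres.
For $N\ge4$, an element of $\pi_k(S^N)=\pi_{k-1}(\Omega S^N)$ lies in a Toda bracket built from cells of lower dimension if and only if it has finite order. There is a corresponding result for $S^3$.
Besides identity maps, the generators needed are exactly the three Hopf maps, the Whitehead squares of the other even spheres, and the odd primary elements $\alpha_1(3)$.
\end{abstract}
\maketitle

\section{Introduction}

Toda's composition method \cite{T} describes an element of a homotopy group of a sphere as a suspension, a composite, or a member of a Toda bracket of elements already known.
Brackets of more than three maps enter early: $\mu_3\in\pi_{12}(S^3)$ is given by a $4$-fold bracket \cite[Corollary 1.3]{OO2}.
Longer brackets were introduced by Spanier \cite{Sp}, Gershenson \cite{Ge}, J. Cohen \cite{C} and others.
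H. and K. \=Oshima \cite{OO1,OO2} constructed a system of them which extends the classical triple bracket and is computed by successive extensions and coextensions.
We show that with these brackets the method is complete.

Two earlier results are close to ours.
Cohen \cite{C} proved that the stable stems are generated under higher Toda brackets by the Hopf classes and their odd primary analogues.
Basu, Blanc and Sen \cite{BBS} proved that the unstable homotopy groups of wedges of spheres are generated by Whitehead products under \emph{simplicial} higher operations, a more general class which contains long Toda brackets as a special case.
Neither result shows that Toda brackets suffice unstably.
The difficulty is that the complex carrying an unstable bracket of maps between wedges of spheres is very special: its triple cup products vanish, and collapsing its first $j$ layers gives a $j$-fold suspension.
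So a class which factors through a skeleton of lower dimension need not decompose into a bracket; see (1.5).

Trivial decompositions such as $\alpha=\alpha\circ\iota$ and $\alpha\in\{0,0,\iota\}$ must be excluded.
Consider maps
\[
Y\overset{f_0}{\longleftarrow}X_0\overset{f_1}{\longleftarrow}X_1\longleftarrow\cdots\overset{f_n}{\longleftarrow}X_n\overset{g}{\longleftarrow}S^{k-n}\qquad(0\le n\le k-3)
\]
and their $(n+2)$-fold bracket $\{f_0,\dots,f_n,g\}\subset\pi_k(Y)$, which for $n=0$ consists of $f_0\circ g$.
We call the bracket \emph{proper} if each $X_j$ is a finite wedge of simply connected spheres of dimension less than $k-j$.
Thus every cell of the complex carrying the bracket has dimension less than $k$.
An element of $\pi_k(Y)$ is \emph{decomposable} if it lies in a proper bracket.
Brackets in $\Omega S^N$ are the adjoint form of Toda's brackets in $S^N$ with subscript $1$.
We write $S^N\langle N\rangle$ for the $N$-connected cover of $S^N$, and $\alpha_1(3)\in\pi_{2p}(S^3)$ for an element of order $p$, where $p$ is an odd prime.
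We prove the following five statements.

\begin{enumerate}
\item[(1.1)] Let $k>N\ge4$. An element of $\pi_k(S^N)=\pi_{k-1}(\Omega S^N)$ is decomposable in $\Omega S^N$ if and only if it has finite order.
In that case it lies in a proper bracket with at most $\lfloor (k-2)/(N-2)\rfloor+1$ entries.
\item[(1.2)] Let $k>3$. Every element of $\pi_k(S^3\langle3\rangle)$ is decomposable, unless $k=2p$ for a prime $p$. In that case the decomposable elements form the subgroup of index $p$.
\item[(1.3)] In a simply connected space of finite type, the decomposable elements of each degree form a subgroup. Two elements of the same proper bracket with at least three entries differ by an element of a shorter proper bracket.
\item[(1.4)] All homotopy groups of spheres are obtained by sums, suspensions, compositions and proper brackets from the identity maps and
\[
\eta_2,\quad\nu_4,\quad\sigma_8,\quad[\iota_N,\iota_N]\ (N\text{ even},\ N\ne2,4,8),\quad\alpha_1(3)\ (p\text{ odd}),
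\]
where maps between wedges of spheres are formed as in Hilton's theorem.
This holds even if only one element, chosen arbitrarily, is kept from each bracket.
None of the displayed generators can be omitted.
\item[(1.5)] The statement (1.1) is false for $N=3$. The element $\alpha_1(3)$ has finite order and trivial Hurewicz image in $\Omega S^3$, but is not decomposable there.
\end{enumerate}

The first entry of a bracket in $\Omega S^N$ may involve the suspension map $E:S^{N-1}\to\Omega S^N$.
Hence (1.1) is a statement about elements on their spheres of origin, and it does not contain Cohen's stable theorem.
We do not know whether (1.2) extends to $S^N\langle N\rangle$ for $N\ge4$ (Problem 6.4.2).

The proof places a given element in an improper bracket which comes from a functor of $V$ evaluated at $V=S^{N-2}$.
A single homology class obstructs making this bracket proper.
By naturality, this class comes from a finite stage of the Goodwillie tower of $\Sigma^\infty\Omega^{k-1}$ at $S^N$, where Steenrod operations force it to vanish.
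No convergence of that tower is needed.
The use of gaps in this tower is suggested by Kuhn's work on nonrealization \cite{K}, and the leading term argument for Dyer--Lashof words goes back to Curtis \cite{Cu} and Wellington \cite{W}.
The functor is a cubical form of the Moore complex of a simplicial resolution of a suspension (compare \cite{BBS}).
An algebraic precedent for (1.3) is the treatment of matric Massey products in \cite{GM}.

Section 2 collects standard facts and states the key vanishing result, Proposition 2.3.
Section 3 relates iterated mapping cones to iterated homotopy fibres.
Section 4 proves (1.3) and identifies the obstruction to properness.
Section 5 constructs the functor.
In \S6.1--\S6.4 we prove (1.1), (1.2), (1.4) and (1.5), in this order.
Appendix A contains the proof of Proposition 2.3.

\section{Preliminaries}

Spaces are compactly generated, well-pointed, and of the homotopy type of CW complexes.
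A \emph{wedge of spheres} is a possibly empty wedge of spheres of dimension at least $2$.
The integral Hurewicz homomorphism is denoted by $h$, and an adjoint of $\alpha$ in an iterated loop space by $\alpha^\flat$.
For $\psi:X\to Y$ we set
\[
\Fib(\psi)=\{(x,\omega)\in X\times Y^{[0,1]}\mid\omega(0)=\psi(x),\ \omega(1)=*\}.
\]
We write $\partial$ both for the map $\Omega Y\to\Fib(\psi)$, $\omega\mapsto(*,\omega)$, and for the induced homomorphism $\pi_i(Y)\to\pi_{i-1}(\Fib(\psi))$.

Let $u:A\to X$ and $b:S^{i-1}\to A$ be maps and $H:u\circ b\simeq*$.
The map $S^i\to X\cup_uCA$ which sends $s\wedge t$ to $b(s)\wedge(1-2t)$ for $t\le\frac12$ and to $H(s,2t-1)$ for $t\ge\frac12$ is a \emph{coextension} of $b$ \cite{T,OO1}.

\begin{lemma}
Let $i\ge3$.
\begin{enumerate}
\item The pairs $(b,c)$ in which $c$ is a coextension of $b$ form a subgroup of $\pi_{i-1}(A)\oplus\pi_i(X\cup_uCA)$. The coextensions of $0$ form the image of $\pi_i(X)$.
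\item The quotient map onto $\Sigma A$ takes a coextension of $b$ to $-\Sigma b$.
\item The map of mapping cones induced by a homotopy commutative square preserves coextensions. The suspension of a coextension of $b$ is, up to sign, a coextension of $\Sigma b$.
\end{enumerate}
\end{lemma}
\begin{proof}
A pair $(b,H)$ is a map $S^{i-1}\to\Fib(u)$. The coextension is its suspension followed by the canonical map $\Sigma\Fib(u)\to X\cup_uCA$.
This gives (1) and the first half of (3).
The rest follows from the formula.
\end{proof}

For a homotopy functor $G$ from pointed CW complexes to spectra, let $G\to P_wG$ be Goodwillie's $w$-excisive approximation.
Let $\mathcal C(q,t)$ be the space of $t$ little $q$-cubes.
In the next proposition, (1) and (2) are in \cite{G3} (for (2) see Proposition 1.6 there), and (3) is Arone's theorem \cite{Ar} in the form \cite[(1.3)]{AK}.

\begin{prop}
\begin{enumerate}
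\item $P_w$ preserves cofibre sequences, and $P_w(G\circ\Sigma)\simeq(P_wG)\circ\Sigma$ under $G\circ\Sigma$.
The map $G\to P_wG$ is an equivalence for $G(V)=\Sigma^\infty V^{\wedge t}$ with $t\le w$.
\item If, for all $e\ge1$, $G(V)$ is $((w+1)e-1)$-connected whenever $V$ is $(e-1)$-connected, then $P_wG\simeq*$.
\item For every $V$, the fibre of $P_t(\Sigma^\infty\Omega^q)(V)\to P_{t-1}(\Sigma^\infty\Omega^q)(V)$ is
$\mathcal C(q,t)_+\wedge_{\Sigma_t}(\Sigma^{-q}\Sigma^\infty V)^{\wedge t}$.
\end{enumerate}
\end{prop}

We call a triple $(p,N,k)$ \emph{regular} if $p$ is a prime, $k>N\ge5$, and either
\begin{itemize}
\item $p=2$ and $k\ne2N-2,\ 2N-1$; or
\item $p$ and $N$ are odd and $k\ne p(N-1)$.
\end{itemize}
The following proposition is proved in Appendix A.

\begin{prop}
Let $(p,N,k)$ be regular. Set $w=\lfloor(k-2)/(N-2)\rfloor$, $q=k-1$ and $T=\Sigma^qP_w(\Sigma^\infty\Omega^q)(S^N)$.
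Then the composite
\[
\pi_k(S^N)=\pi_1(\Omega^qS^N)\longrightarrow\pi_k(T)\overset{h}{\longrightarrow}H_k(T;\bZ)
\]
vanishes on the elements of $p$-power order.
\end{prop}

\section{Iterated mapping cones and iterated homotopy fibres}

The spaces in this section are arbitrary.

\begin{defi}
A \emph{chain} on $X_0,\dots,X_n$ consists of spaces $L_j$ and maps $u_j:L_{j+1}\to X_j$ such that
\[
L_n=X_n,\qquad L_j=X_j\cup_{u_j}CL_{j+1}\quad(0\le j<n).
\]
Let $k\ge n+2$ and $g\in\pi_{k-n}(X_n)$.
If $c_n=g$ and $c_j\in\pi_{k-j}(L_j)$ is a coextension of $c_{j+1}$ for each $j<n$, then $c_0$ is an \emph{iterated coextension} of $g$.
Given $f_0:X_0\to Y$ and $f_j:X_j\to X_{j-1}$, the bracket $\{f_0,\dots,f_n,g\}$ is the set of classes $F_0\circ c_0$, where the chain satisfies $u_j|X_{j+1}\simeq f_{j+1}$, the map $F_0:L_0\to Y$ satisfies $F_0|X_0\simeq f_0$, and $c_0$ is an iterated coextension of $g$.
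\end{defi}

For $n=1$ this is the classical Toda bracket.
In general it is the bracket $\{\ \}^{(\ddot s_t)}$ of \cite{OO1}.
Indeed, that bracket is homotopy invariant \cite[(1.6)]{OO1}, and by \cite[Theorem 1.1]{OO2} it is the union of the brackets obtained by replacing its last three entries by an extension and a coextension.
By Lemma 2.1(1), the iterated coextensions in a fixed chain form a subgroup of $\pi_k(L_0)$.

\begin{defi}
A \emph{tower} over $Y$ is a sequence of maps $\psi_j:X_j\to Y_j$ with $Y_0=Y$ and $Y_{j+1}=\Fib(\psi_j)$.
\end{defi}

A map $A\to Y_{j+1}$ is the same thing as a map $u:A\to X_j$ together with an extension of $\psi_j$ to $X_j\cup_uCA$.
Hence a tower $\psi_0,\dots,\psi_n$ determines, starting from $F_n=\psi_n$, a chain and maps $F_j:L_j\to Y_j$ extending $\psi_j$.
Conversely, a chain with a map $F_0:L_0\to Y$ arises from a unique tower.

We can prolong the tower by $X_{n+1}=Y_{n+1}$ and $\psi_{n+1}=1$.
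We denote the resulting spaces and maps by $\widehat L_j$ and $\widehat F_j$.
Then $L_j\subset\widehat L_j$ for $j\le n$, the map $\widehat F_j$ extends $F_j$, and there is a cofibre sequence
\begin{equation}
L_0\longrightarrow\widehat L_0\longrightarrow\Sigma^{n+1}Y_{n+1}.
\end{equation}

\begin{lemma}
Let $\psi_0,\dots,\psi_n$ be a tower over $Y$, let $k\ge n+3$, and let $\alpha\in\pi_k(Y)$.
\begin{enumerate}
\item If $c\in\pi_i(L_j)$ is a coextension of $b$, then $\partial(F_j\circ c)=\pm F_{j+1}\circ b$, with a sign depending only on $i$.
\item If $\partial\alpha=F_1\circ b$, then $\alpha=F_0\circ c$ for some coextension $c$ of $\pm b$.
\item There is a map $\sigma:\Sigma^{n+1}\Omega^{n+1}Y\to\widehat L_0$, natural in the tower, with the following property.
If $\partial^{n+1}\alpha=0$, then $\alpha=F_0\circ c$ for an iterated coextension $c\in\pi_k(L_0)$ whose image in $\pi_k(\widehat L_0)$ is $\pm\sigma\circ\Sigma^{n+1}\alpha^\flat$.
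\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $H$ be the null homotopy defining $c$, and write $F_{j+1}b(s)=(u_jb(s),\omega_s)$.
Moving the first coordinate along $H$ deforms $F_{j+1}b$ into $\Omega Y_j$.
The resulting loop at $s$ runs backwards along $\psi_jH(s,-)$ and then along $\omega_s$.
It is the reverse of the loop $t\mapsto F_jc(s\wedge t)$.

(2) The class $u_0\circ b$ is the image of $\partial\alpha$ in $\pi_{k-1}(X_0)$, so it is zero.
By (1) there is a coextension $c$ of $\pm b$ with $\partial(F_0\circ c)=\partial\alpha$.
Then $\alpha-F_0\circ c$ comes from $\pi_k(X_0)$, and we correct $c$ by Lemma 2.1(1).

(3) The tower over $Y$ with $X_0=\dots=X_n=*$ has $Y_j=\Omega^jY$, and it maps naturally to the given tower.
The spaces of its prolonged chain are $\Sigma^{n+1-j}\Omega^{n+1}Y$.
Let $\sigma$ be the induced map for $j=0$.
Then $\widehat F_0\sigma$ is the evaluation map.
By Lemma 2.1(2),(3), for a suitable sign, $\widehat c_0=\pm\sigma\circ\Sigma^{n+1}\alpha^\flat$ satisfies $\widehat F_0\circ\widehat c_0=\alpha$ and is an iterated coextension of $\pm\partial^{n+1}\alpha=0$.
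Let $\widehat c_j$ be the intermediate coextensions.
By Lemma 2.1(1), $\widehat c_n$ comes from some $c_n\in\pi_{k-n}(X_n)$.
If $\widehat c_{j+1}$ comes from $c_{j+1}\in\pi_{k-j-1}(L_{j+1})$, then $c_{j+1}$ has a coextension, whose image differs from $\widehat c_j$ by an element from $X_j$.
So $\widehat c_j$ comes from a coextension $c_j$ of $c_{j+1}$.
Take $c=c_0$.
\end{proof}

\section{Proper brackets}

For $0\le n\le k-3$, let $D^n_k(Y)\subset\pi_k(Y)$ be the union of all proper $(n+2)$-fold brackets.
Set $D_k^{-1}(Y)=0$ and $D_k(Y)=\bigcup_nD^n_k(Y)$.
Every map $Y\to Y'$ carries $D^n_k(Y)$ into $D^n_k(Y')$.
The first proposition contains (1.3).

\begin{prop}
Let $Y$ be simply connected with finitely generated homotopy groups.
\begin{enumerate}
\item $D_k^0(Y)\subset D^1_k(Y)\subset\dots\subset D_k^{k-3}(Y)$ are subgroups of $\pi_k(Y)$.
\item Every proper $(n+2)$-fold bracket is contained in one coset of $D^{n-1}_k(Y)$.
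\item If $Y$ is $e$-connected, then every element of $D^n_k(Y)$ lies in a proper $(n+2)$-fold bracket in which all $X_j$ are $e$-connected.
\end{enumerate}
\end{prop}
\begin{proof}
We choose a tower $\chi_j:W_j\to U_j$ $(0\le j\le k-3)$ over $Y$ in which $W_j$ is a finite wedge of spheres of dimension less than $k-j$, and $\chi_j$ is onto on $\pi_i$ for $i<k-j$.
This is possible because, inductively, $U_j$ is simply connected with finitely generated homotopy groups.
By exactness,
\begin{equation}
\pi_i(U_{j+1})\to\pi_i(W_j)\text{ is injective for }i<k-j-1.
\end{equation}
So if $Y$ is $e$-connected, all $W_j$ can be taken $e$-connected.
Let $K_n$ be the kernel of $\partial^n:\pi_k(Y)\to\pi_{k-n}(U_n)$.
If $\alpha\in K_{n+1}$, then $\partial^n\alpha$ lifts to $W_n$. Repeated use of Lemma 3.3(2) then puts $\alpha$ in a proper bracket on $W_0,\dots,W_n$.
It remains to show that any proper bracket $\{f_0,\dots,f_n,g\}$ is contained in $K_{n+1}$ and in one coset of $K_n$.

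Let $\alpha$ be in this bracket, and let $\psi_j:X_j\to Y_j$ be the tower of a chain and a map $F_0$ that give $\alpha$.
We construct $\theta_j:Y_j\to U_j$ and $\varphi_j:X_j\to W_j$, starting with $\theta_0=1$.
Given $\theta_j$, choose $\varphi_j$ and a homotopy $\chi_j\varphi_j\simeq\theta_j\psi_j$. They exist since $\dim X_j<k-j$.
Let $\theta_{j+1}$ be the induced map of homotopy fibres.
It covers $\varphi_j$ and commutes with $\partial$.
The projection of $\theta_{j+1}\psi_{j+1}$ to $W_j$ is homotopic to $\varphi_jf_{j+1}$, and by (4.1) this determines $\theta_{j+1}\psi_{j+1}$ up to homotopy.
Since also $\theta_0\psi_0\simeq f_0$, the same maps $\varphi_0,\dots,\varphi_n$ can be used for every $\alpha$ in the bracket.
By Lemma 3.3(1),
\[
\partial^n\alpha=\pm\chi_n\circ\varphi_n\circ g\in\pi_{k-n}(U_n),
\]
with a sign independent of $\alpha$.
Thus $\partial^n\alpha$ is independent of $\alpha$, and $\partial^{n+1}\alpha=0$.
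\end{proof}

\begin{prop}
Consider a chain on $X_0,\dots,X_n$ in which each $X_j$ is homotopy equivalent to a wedge of spheres of finite type.
If $k\ge n+3$ and $c\in\pi_k(L_0)$ is an iterated coextension with $h(c)=0$, then $c\in D^n_k(L_0)$.
\end{prop}
\begin{proof}
By Lemma 2.1(3) we may assume that the $X_j$ are wedges of spheres and the $u_j$ are cellular.
Let $X'_j,L'_j$ be the $(k-j-1)$-skeleta and $X''_j,L''_j$ the $(k-j)$-skeleta of $X_j,L_j$.
Both families form chains.
Let $\Gamma_j,\Gamma'_j,\Gamma''_j$ be the subgroups of iterated coextensions in $\pi_{k-j}$ of $L_j,L'_j,L''_j$.
We must show that $c$ comes from $\Gamma'_0$.
We prove three statements by downward induction on $j$.

(a) \emph{$\Gamma''_j\to\Gamma_j$ is onto.}
This follows from Lemma 2.1(1), because $X''_j$ is a retract of $X_j$ and $\pi_{k-j}(X''_j)\to\pi_{k-j}(X_j)$ is onto.

(b) \emph{The attaching map of every $(k-j+1)$-cell of $L_j$ belongs to $\Gamma''_j$.}
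A cell of $X_j$ is attached trivially.
Any other cell is the cone on a $(k-j)$-cell of $L_{j+1}$, whose attaching map $b$ belongs to $\Gamma''_{j+1}$.
The characteristic map of the latter cell, followed by $u_j$, is a null homotopy of $u_jb$ in $X''_j$.
Up to sign, the cone is attached by the corresponding coextension of $b$.

(c) \emph{If $c_j\in\Gamma''_j$ and $h(c_j)=0$ in $H_{k-j}(L''_j)$, then $c_j$ comes from $\Gamma'_j$.}
By the relative Hurewicz theorem, an element of $\pi_{k-j}(X''_j)$ with trivial Hurewicz image comes from $X'_j$.
This settles the case $j=n$.
For $j<n$, let $c_j$ be a coextension of $c_{j+1}\in\Gamma''_{j+1}$.
Lemma 2.1(2) gives $h(c_{j+1})=0$, so $c_{j+1}$ comes from some $c'_{j+1}\in\Gamma'_{j+1}$.
Since $X'_j$ is a retract of $X''_j$, the class $c'_{j+1}$ has a coextension $c'_j\in\Gamma'_j$.
In $L''_j$, the difference $c_j-c'_j$ is the image of some $\xi\in\pi_{k-j}(X''_j)$.
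For dimensional reasons $h(c'_j)=0$ and $H_{k-j}(X''_j)\to H_{k-j}(L''_j)$ is injective.
So $h(\xi)=0$ and $\xi$ comes from $X'_j$. Adding it to $c'_j$ proves (c).

By (a), $c$ lifts to $c_0\in\Gamma''_0$.
The kernel of $H_k(L''_0)\to H_k(L_0)$ is generated by the Hurewicz images of the attaching maps of the $(k+1)$-cells.
By (b) we can therefore change the lift so that $h(c_0)=0$.
Now apply (c).
\end{proof}

\begin{lemma}
Let $\psi:X\to Y$, where $X$ is a finite wedge of spheres of dimension less than $k$.
If $\alpha\in\pi_k(Y)$ and $\partial\alpha\in D_{k-1}(\Fib(\psi))$, then $\alpha\in D_k(Y)$.
\end{lemma}
\begin{proof}
Put $\psi$ in front of the tower of a proper bracket containing $\partial\alpha$, and apply Lemma 3.3(2).
\end{proof}

\section{A natural tower}

In this section $V$ ranges over pointed CW complexes.

\begin{prop}
There is a tower $X_j(V)\to Y_j(V)$ $(j\ge0)$ over $\Omega^2\Sigma^2V$, consisting of homotopy functors and natural maps, with the following properties.
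\begin{enumerate}
\item If $V$ is $(e-1)$-connected, $e\ge1$, then $Y_j(V)$ is $((j+1)e-1)$-connected.
\item There are a functor $X_j^\perp$ to pointed spaces and a natural equivalence
$X_j(V)\times X_j^\perp(V)\to\Omega\Sigma(V\vee\dots\vee V)$, with $j+1$ copies of $V$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $A=\Sigma V$.
Let $K_j$ be a circle with vertices $v_0,\dots,v_j$ and base point $v_0$, whose $i$-th edge joins $v_{i-1}$ to $v_i$ for $1\le i\le j+1$. Here $v_{j+1}=v_0$.
For $U\subset\{1,\dots,j+1\}$, let $K_j(U)$ consist of all vertices and the edges indexed by $U$.
Let $Z_j$ and $M_j$ be the total homotopy fibres \cite[\S1]{G2} of the cubes
\[
U\mapsto A\wedge K_j(U)\quad\text{and}\quad U\mapsto A\wedge K_{j+1}(U)\qquad(U\subset\{1,\dots,j+1\}).
\]
Then $Z_0=\Omega\Sigma A$.
The total fibre $Z_{j+1}$ is the homotopy fibre of the map from $M_j$ to the total fibre of $U\mapsto A\wedge K_{j+1}(U\cup\{j+2\})$.
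Collapsing the last edge gives homotopy equivalences $K_{j+1}(U\cup\{j+2\})\to K_j(U)$.
So we have a natural map $M_j\to Z_j$ and a natural equivalence from $Z_{j+1}$ to its homotopy fibre.
Set $X_j=\Omega M_j$ and $Y_0=\Omega Z_0$.
Inductively we obtain natural equivalences $\Omega Z_j\to Y_j$ and a tower $X_j\to\Omega Z_j\to Y_j$.

(1) The cube defining $Z_j$ is strongly cocartesian.
Each of the $j+1$ maps out of its initial vertex attaches a cone on $A$ up to homotopy, so is $(e+1)$-connected.
By the higher Blakers--Massey theorem \cite[Theorem 2.3]{G2}, the cube is $(1+(j+1)e)$-cartesian.
Hence $Z_j$ is $(j+1)e$-connected.

(2) Write $K=K_{j+1}$.
For $0\le i\le j+1$, let $\Phi_i$ be the total fibre of $U\mapsto A\wedge K(U)$ over $U\subset\{1,\dots,i\}$.
Thus $\Phi_0$ is a wedge of $j+1$ copies of $A$, and $\Phi_{j+1}=M_j$.
For $i\le j$ and such $U$, the vertex $v_{i+1}$ is isolated in $K(U)$, and the composite
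\[
K(U)\setminus\{v_{i+1}\}\subset K(U)\subset K(U\cup\{i+1\})
\]
is a homotopy equivalence.
Smashing with $A$ and taking total fibres gives maps $\Phi'_i\to\Phi_i\to\Phi''_i$ whose composite is an equivalence. The homotopy fibre of the second map is $\Phi_{i+1}$.
Hence loop multiplication is a natural equivalence $\Omega\Phi_{i+1}\times\Omega\Phi'_i\to\Omega\Phi_i$.
Take $X_j^\perp=\prod_{i=0}^j\Omega\Phi'_i$.
\end{proof}

\begin{cor}
Let $m,w\ge1$, and form $L_0(V)\subset\widehat L_0(V)$ from the terms $0\le j\le w-1$ of this tower.
\begin{enumerate}
\item Each $\Sigma X_j(S^m)$ is homotopy equivalent to a wedge of spheres of finite type.
\item $\widetilde H_i(L_0(S^m);\bZ)\to H_i(P_w(\Sigma^\infty\widehat L_0)(S^m);\bZ)$ is injective for $i<(w+1)m$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Proposition 5.1(2) and the James splitting \cite{J}, $\Sigma X_j(S^m)$ is a homotopy retract of a wedge of spheres of finite type.
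So it is simply connected, its homology is free of finite type, and its Hurewicz map is onto. This implies (1).

(2) Call a functor $G$ \emph{good} if the fibre of $G(S^m)\to P_wG(S^m)$ is $((w+1)m-1)$-connected.
Good functors are closed under retracts, extensions and cofibres.
For connected $V$, let $J$ be the James construction on a finite wedge of copies of $V$, and $J_w$ its $w$-th stage.
Then $\Sigma^\infty J_w$ is good by Proposition 2.2(1), and $\Sigma^\infty J/J_w$ is good by Proposition 2.2(2).
Hence $\Sigma^\infty J$, its retract $\Sigma^\infty X_j$, and the iterated cofibre $\Sigma^\infty L_0$ are good.
Finally $P_w\Sigma^\infty Y_w\simeq*$ by Propositions 5.1(1) and 2.2(2). So (3.1) gives $P_w\Sigma^\infty L_0\simeq P_w\Sigma^\infty\widehat L_0$.
\end{proof}

\section{Homotopy groups of spheres}

We shall use the following form of the odd primary Hopf invariant one theorem.
\begin{enumerate}
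\item[(H)] If $p$ is an odd prime and $N\ge5$ is odd, then every element of $p$-power order in $\pi_{p(N-1)}(S^N)$ is a double suspension.
\end{enumerate}
Indeed, the obstruction to double desuspension in this degree is the mod $p$ Hopf invariant \cite{T1}, which vanishes by \cite{L,SY}.

\subsection{Spheres of dimension at least four}

The theorem below is (1.1). We deduce it from the proposition that follows it.

\begin{sthm}
Let $k>N\ge4$ and $w=\lfloor(k-2)/(N-2)\rfloor$.
Then $D_{k-1}(\Omega S^N)=D^{w-1}_{k-1}(\Omega S^N)$, and this is the torsion subgroup of $\pi_{k-1}(\Omega S^N)$.
\end{sthm}

\begin{sprop}
Let $(p,N,k)$ be regular, let $w$ be as above, and let $\alpha\in\pi_k(S^N)$ have $p$-power order, with adjoint $\alpha^\flat\in\pi_{k-2}(\Omega^2S^N)$.
Then $\Sigma\alpha^\flat\in D^{w-1}_{k-1}(\Sigma\Omega^2S^N)$.
\end{sprop}

\begin{proof}[Proof of Proposition 6.1.2]
Set $m=N-2\ge3$, so that $wm\le k-2<(w+1)m$ and $k-2\ge w+2$.
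We use the terms $0\le j\le w-1$ of the tower of Section 5.
At $V=S^m$ we have $\pi_{k-2-w}(Y_w)=0$ by Proposition 5.1(1), so $\partial^w\alpha^\flat=0$.
Lemma 3.3(3) gives an iterated coextension $c\in\pi_{k-2}(L_0(S^m))$ with $F_0\circ c=\alpha^\flat$.
Consider the natural map
\[
\tau:\Sigma^{k-3}\Omega^{k-1}\Sigma^2V\longrightarrow\Sigma^w\Omega^{w+2}\Sigma^2V\overset{\sigma}{\longrightarrow}\widehat L_0(V),
\]
whose first arrow is evaluation.
Up to sign, the image of $c$ in $\widehat L_0(S^m)$ is the image under $\tau$ of the $(k-3)$-fold suspension of the adjoint $S^1\to\Omega^{k-1}S^N$ of $\alpha$.
Apply $P_w\Sigma^\infty$ to $\tau$.
By Proposition 2.2(1), at $S^m$ we get a map
\[
\Sigma^{-2}T\longrightarrow P_w(\Sigma^\infty\widehat L_0)(S^m),
\]
with $T$ as in Proposition 2.3.
That proposition shows that $h(c)$ maps to zero in $H_{k-2}$ of the target.
Hence $h(c)=0$ by Corollary 5.2(2).

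The spaces $\Sigma L_j(S^m)$ form a chain on the spaces $\Sigma X_j(S^m)$, and $\Sigma c$ is an iterated coextension in it by Lemma 2.1(3).
By Corollary 5.2(1) and Proposition 4.2, $\Sigma c\in D^{w-1}_{k-1}(\Sigma L_0(S^m))$.
Compose with $\Sigma F_0$.
\end{proof}

\begin{proof}[Proof of Theorem 6.1.1]
A decomposable element factors through a complex of lower dimension, so it has trivial Hurewicz image.
The rational Hurewicz map of a loop space is injective, so the element has finite order.

For the converse, by Proposition 4.1(1) it suffices to treat $\alpha\in\pi_k(S^N)$ of $p$-power order.
If $\alpha$ is a suspension, its adjoint factors through $E:S^{N-1}\to\Omega S^N$ and so lies in $D^0_{k-1}(\Omega S^N)$.

Suppose first that $N\ge5$, and that $p=2$ or $N$ is odd.
If $(p,N,k)$ is regular, we use Proposition 6.1.2 and the evaluation $\Sigma\Omega^2S^N\to\Omega S^N$.
Otherwise $\alpha$ is a suspension. For odd $p$ this is (H). For $p=2$ it follows from Freudenthal's theorem if $k=2N-2$, and from the vanishing of the Hopf invariant of $\alpha$ if $k=2N-1$.

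In the remaining cases $N$ is even, and either $p$ is odd or $N=4$.
By the splittings of Serre and Hopf (see \cite{T}), $\alpha$ is the sum of a suspension and a composite $\phi\circ\gamma$, where $\phi$ is $[\iota_N,\iota_N]$ or $\nu_4$ and $\gamma\in\pi_k(S^{2N-1})$ has $p$-power order.
Apply the first case to $\gamma$, compose with $\Omega\phi$, and use Proposition 4.1(1).
\end{proof}

\subsection{The 3-sphere}

The next theorem is (1.2).

\begin{sthm}
Let $k>3$. If $k$ is not twice a prime, then $D_k(S^3\langle3\rangle)=\pi_k(S^3\langle3\rangle)$.
If $k=2p$ with $p$ prime, then $D_k(S^3\langle3\rangle)$ is the subgroup of elements of order prime to $p$, which has index $p$.
\end{sthm}
\begin{proof}
Fix a prime $p$ and let $Y$ be the $p$-localization of $S^3\langle3\rangle$.
It is a retract of $S^3\langle3\rangle$, because the homotopy groups of that space are finite.
The first non-zero homotopy group of $Y$ is $\pi_{2p}(Y)=\bZ/p$. Its non-zero elements have non-zero Hurewicz image, so they are not decomposable.
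By Proposition 4.1(1), it remains to show that every $\alpha\in\pi_k(Y)$ with $k>2p$ is decomposable.
For $p=2$ and $k=8,9$ this holds because $\pi_8(S^3)$ is generated by $\nu'\circ\eta_6^2$ and $\pi_9(S^3)=\bZ/3$ \cite{T}.
We exclude these two cases.

Take $2$-connected covers in the $p$-local James--Toda fibration $J_{p-1}S^2\to\Omega S^3\to\Omega S^{2p+1}$ \cite{T1}.
Since $J_{p-1}S^2$ is $p$-locally $\mathbb CP^{p-1}$, we obtain a fibration
\[
S^{2p-1}_{(p)}\overset{a}{\longrightarrow}\Omega Y\longrightarrow\Omega S^{2p+1}_{(p)}.
\]
Thus $\Fib(a)\simeq\Omega^2S^{2p+1}_{(p)}$, and $\partial\alpha^\flat\in\pi_{k-2}(\Fib(a))$ is the image of $\gamma^\flat$ for some $\gamma\in\pi_k(S^{2p+1})$ of $p$-power order.
We claim that $\Sigma\gamma^\flat$ is decomposable in $\Sigma\Omega^2S^{2p+1}$.
If $k=2p+1$, then $\gamma=0$.
If $p$ is odd and $k=2p^2$, then $\Sigma\gamma^\flat$ factors through $S^{2p}$ by (H).
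Otherwise $(p,2p+1,k)$ is regular and Proposition 6.1.2 applies.

Let $\overline a:S^{2p}_{(p)}\to Y$ be adjoint to $a$.
Since $a=\Omega\overline a\circ E$, there is a map $\Fib(a)\to\Omega\Fib(\overline a)$ compatible with $\partial$.
Its adjoint takes $\Sigma\partial\alpha^\flat$ to $\pm\partial\alpha$.
Applying the claim to $\pm\gamma$, we get $\partial\alpha\in D_{k-1}(\Fib(\overline a))$.
Write $S^{2p}_{(p)}$ as a telescope of copies of $S^{2p}$.
A proper bracket is carried by a finite complex, so by compactness $\partial\alpha$ is already decomposable in the fibre of the restriction of $\overline a$ to a finite part of the telescope.
That part is homotopy equivalent to $S^{2p}$, and Lemma 4.3 gives $\alpha\in D_k(Y)$.
\end{proof}

\subsection{Generators}

We now make (1.4) precise.
Let $\mathcal G$ be a family of subgroups of $\pi_k(S^N)$, one for each $k\ge N\ge2$.
By Hilton's theorem \cite{H}, a map between finite wedges of spheres is given on each sphere by a sum of composites $\omega\circ\gamma$, where $\omega$ is a basic Whitehead product of inclusions and $\gamma$ is a map of spheres.
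We call the classes $\gamma$ its \emph{coefficients}.
The coefficients of a map from a wedge of spheres to $\Omega S^N$ or $S^3\langle3\rangle$ are its restrictions to the spheres, regarded as elements of $\pi_*(S^N)$ or $\pi_*(S^3)$.

\begin{sthm}
Suppose that $\mathcal G$ satisfies the following conditions.
\begin{enumerate}
\item[(a)] It contains the identity maps and is closed under suspension and composition.
\item[(b)] It contains at least one element of every non-empty proper bracket in $\Omega S^N$ $(N\ge4)$ or $S^3\langle3\rangle$ whose entries have all their coefficients in $\mathcal G$.
\item[(c)] It contains $\eta_2$, $\nu_4$, $\sigma_8$, the elements $[\iota_N,\iota_N]$ for even $N\ne2,4,8$, and $\alpha_1(3)$ for all odd primes.
\end{enumerate}
Then $\mathcal G$ consists of the whole groups $\pi_k(S^N)$.
The conclusion fails if any one element is removed from the list in {\rm(c)}.
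\end{sthm}
\begin{proof}
Assume inductively that $\mathcal G$ contains $\pi_i(S^N)$ for all $i<k$ and all $N$.

Let $k>N\ge4$.
The entries of every proper bracket in $\pi_{k-1}(\Omega S^N)$ have coefficients in $\mathcal G$.
By (b), Proposition 4.1(2) and induction on $n$, the family contains $D^n_{k-1}(\Omega S^N)$ for all $n$.
By Theorem 6.1.1 it contains the torsion of $\pi_k(S^N)$.
The quotient by the torsion vanishes unless $N$ is even and $k=2N-1$. In that case it is generated by the element listed in (c), by Adams' theorem \cite{Ad}.

For $N=3$, Proposition 4.1(3) lets us use only brackets whose spheres have dimension at least $4$.
Their entries have coefficients in $\mathcal G$ by the inductive assumption and the previous paragraph.
As before, $\mathcal G$ contains $D_k(S^3\langle3\rangle)$.
By Theorem 6.2.1 the quotient is zero or is generated by $\Sigma\eta_2$ or $\alpha_1(3)$.
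Finally $\pi_k(S^2)=\eta_2\circ\pi_k(S^3)$ for $k\ge3$.

For the last assertion, let $\mathcal G$ consist of the whole groups, with one exception.
The exception is either the torsion subgroup of $\pi_{2N-1}(S^N)$ for one even $N$, or the subgroup of index $p$ of $\pi_{2p}(S^3)$ for one odd prime $p$.
Condition (b) holds by Theorems 6.1.1 and 6.2.1.
The exceptional subgroup is preserved by composition with self-maps of spheres.
It contains all suspensions and all composites through spheres of intermediate dimension, since these are rationally trivial in the first case and $p$-locally trivial in the second.
So (a) holds, and $\mathcal G$ misses exactly one element of the list.
\end{proof}

\subsection{An indecomposable element of finite order}

The following gives (1.5), since $H_{2p-1}(\Omega S^3)=0$.

\begin{sprop}
For an odd prime $p$, the adjoint of $\alpha_1(3)$ does not lie in $D_{2p-1}(\Omega S^3)$.
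\end{sprop}
\begin{proof}
Suppose that the adjoint is $F_0\circ c_0$ as in Definition 3.1, with the bracket proper.
Set $C=L_0\cup_{c_0}e^{2p}$.
If $n\ge1$, then $c_0$ is a coextension of $c_1$, so $C$ is homotopy equivalent to the mapping cone of a map $L_1\cup_{c_1}e^{2p-1}\to X_0$.
If $n=0$, then $C$ is again the mapping cone of a map into $X_0$.
As $X_0$ is a wedge of spheres, triple cup products vanish in $\widetilde H^*(C;\bF_p)$.
The adjoint of $F_0$ extends to a map $\Sigma C\to S^3\cup_{\alpha_1(3)}e^{2p+1}$. It is an isomorphism on $H^{2p+1}$ because $\dim L_0\le2p-2$.
Since $\cP^1$ detects $\alpha_1(3)$, some $v\in H^2(C;\bF_p)$ has $v^p=\cP^1v\ne0$.
This contradicts $p\ge3$.
\end{proof}

\begin{sprob}
For $N\ge4$, is every element of $\pi_k(S^N\langle N\rangle)$ with trivial Hurewicz image decomposable?
\end{sprob}

\appendix
\section{Proof of Proposition 2.3}

Homology has coefficients in $\bF_p$ unless otherwise indicated.
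Let $q\ge2$ and $N'>4q$, with $N'$ odd if $p$ is odd. Let $x\in H_{N'-q}(\Omega^qS^{N'})$ be the fundamental class.
To treat all primes together, we name the Dyer--Lashof operations by
\[
\mu_a=Q^a,\ \ \lambda_a=\beta Q^a\quad(p\text{ odd}),\qquad\mu_a=Q^{2a},\ \ \lambda_a=Q^{2a-1}\quad(p=2).
\]
For $p=2$ we put $\beta=Sq^1_*$ and $\cP^c=Sq^{2c}$.
Then $\beta\mu_a=\lambda_a$ and $\beta\lambda_a=0$ for all $p$.

A \emph{word} is a composite $I=\theta_s\cdots\theta_1$ in which $\theta_l$ is $\mu_{a_l}$ or $\lambda_{a_l}$. We set $\varepsilon_l=0$ or $1$ accordingly.
The letter $\theta_l$ has degree $d_l=2(p-1)a_l-\varepsilon_l$.
The word is \emph{admissible} if $a_{l+1}\le pa_l-\varepsilon_l$ for all $l<s$.
It has \emph{positive excess} if $d_s>(p-1)\deg(\theta_{s-1}\cdots\theta_1x)$.
We use the following facts from \cite[Parts I and III]{CLM}.
\begin{itemize}
\item In $H_*(\Omega^\infty\Sigma^\infty S^{N'-q})$, the non-zero classes $Ix$ with $I$ admissible are linearly independent. They include all those of positive excess.
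\item $H_*(\Omega^qS^{N'})$ embeds in this algebra. It is the free graded commutative algebra (polynomial if $p=2$) on $x$ and the classes $Ix$ with $I$ admissible, of positive excess, and $d_1\le(p-1)(N'-1)$.
\item Give $Ix$ the weight $p^s$, and let weights add in products. The part of weight $t$ is isomorphic, compatibly with Steenrod operations, to the reduced homology of $\mathcal C(q,t)_+\wedge_{\Sigma_t}(S^{N'-q})^{\wedge t}$.
\end{itemize}
We define the \emph{deficit} of a class of weight $t$ and degree $i$ to be
\[
\Delta=t(N'-1)+1-q-i.
\]
The deficit of $Ix$ is $\delta_1+\dots+\delta_s$, where $\delta_l=(p-1)p^{l-1}(N'-1)-d_l$.

\begin{lemma}
In deficits less than $q-1$, the classes $Ix$ with $I$ admissible and $\delta_1\ge0$, including $x$, form a basis of $\widetilde H_*(\Omega^qS^{N'})$.
In particular, in this range only non-negative deficits and weights that are powers of $p$ occur.
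\end{lemma}
\begin{proof}
Admissibility gives $\delta_{l+1}\ge p\delta_l$, so all generators have non-negative deficit.
Since $\Delta(yz)=\Delta(y)+\Delta(z)+q-1$, no products occur in the range.
The excess condition holds automatically: for $y=\theta_{s-1}\cdots\theta_1x$ we have
$d_s-(p-1)\deg y=(p-1)(q-1+\Delta(y))-\delta_s>0$.
\end{proof}

For $r=p^s$ with $s\ge1$, set $R(r)=\lfloor r/2\rfloor$ if $r\ne4$, and $R(4)=4$.

\begin{lemma}
Let $r=p^s$ with $s\ge2$, and let $q>2r$.
Suppose that $z\in H_*(\Omega^qS^{N'})$ has weight $r$ and deficit at most $r-1$, and is annihilated by all Steenrod operations of degrees $1,\dots,R(r)$.
Then $z=0$.
\end{lemma}
\begin{proof}
Write $d(I)=(d_s,\dots,d_1)$.
For words of the same length and total degree, put $J<I$ if $J$ has more letters $\lambda$ than $I$, or if it has the same number and $d(J)<d(I)$ lexicographically.

Neither the Adem nor the Nishida relations \cite[I, Theorem 1.1]{CLM} decrease the number of letters $\lambda$.
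For odd $p$ this is visible in the formulas.
For $p=2$ the relations are
\[
Q^dQ^e=\sum_i\binom{i-e-1}{2i-d}Q^{d+e-i}Q^i\ \ (d>2e),\qquad
Sq^c_*Q^d=\sum_i\binom{d-c}{c-2i}Q^{d-c+i}Sq^i_*.
\]
In the first, if $d$ and $e$ are odd then only odd $i$ occur.
In the second, if $c$ is odd then only even $d$ give non-zero terms. Induction on the length now shows that $Sq^c_*$ raises the number of odd letters by at least $1$ for odd $c$, and does not lower it for even $c$.
At every prime, an Adem relation lowers the degree of the left letter of the pair.
So an inadmissible word, applied to $x$, is a linear combination of smaller admissible words.

The Nishida relations give, for $u\ge1$ and $\theta=\lambda$ or $\mu$,
\begin{align}
\cP^{p^u}_*\theta_ay&=\pm\theta_{a-p^u+p^{u-1}}\cP_*^{p^{u-1}}y+(\text{terms with left letter of lower degree}),\\
\cP^1_*\lambda_ay&=\pm a\,\lambda_{a-1}y\pm\mu_{a-1}\beta y,\\
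\cP^1_*\mu_ay&=\pm(a-1)\mu_{a-1}y\quad(\text{plus }\lambda_a\beta y\text{ if }p=2).
\end{align}
Assume $z\ne0$, and let $I$ be the largest word in its expansion in the basis of Lemma A.1.
All classes below have deficit at most $2r-1<q-1$, so that lemma applies to them.

\emph{Step 1: every letter of every word of $z$ is a $\lambda$.}
By the definition of the order, it suffices to prove this for $I$.
Suppose not, and let $l$ be maximal with $\varepsilon_l=0$.
If $l=s$, then $\beta z\ne0$, which is excluded.
So $l<s$. Apply $\cP^{p^u}_*$ with $u=s-l-1$. Its degree is at most $2(p-1)p^{s-2}\le r/2$.
Define a vector $v$ by
\[
v_l=1,\qquad v_{l+1}=2p-3,\qquad v_{l+1+i}=2(p-1)(p^i-p^{i-1})\quad(1\le i\le u),
\]
with the other entries zero.
By (A.1)--(A.3), every word in the expansion of $\cP^{p^u}_*Jx$, before Adem relations are applied, has degree vector at most $d(J)-v$.
For $J=I$, the word $I'$ with $d(I')=d(I)-v$ occurs with coefficient $\pm1$.
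It is obtained from $I$ by replacing $\lambda_{a_{l+1}}\mu_{a_l}$ with $\mu_{a_{l+1}-1}\lambda_{a_l}$ and subtracting $p^i-p^{i-1}$ from $a_{l+1+i}$.
These changes preserve each admissibility inequality and the number of letters $\lambda$.
All other words arising from $z$ are smaller than $I'$, and they remain so after Adem relations are applied.
Thus $\cP^{p^u}_*z\ne0$, a contradiction.

\emph{Step 2: in $I$, the index $a_l$ is divisible by $p$ for all $l\ge2$.}
Suppose not, and let $l\ge2$ be maximal with $p\nmid a_l$.
Apply $\cP^{p^u}_*$ with $u=s-l\le s-2$.
By Step 1, the term $\beta y$ in (A.2) vanishes for the words of $z$.
We repeat the argument with
\[
v_l=2(p-1),\qquad v_{l+i}=2(p-1)(p^i-p^{i-1})\quad(1\le i\le u).
\]
Now $I'$ is obtained by subtracting $1$ from $a_l$ and $p^i-p^{i-1}$ from $a_{l+i}$. Its coefficient is $\pm a_l\ne0$.
The only new inequality needed for its admissibility, when $l<s$, is $a_{l+1}\le pa_l-2$. It holds because $p\mid a_{l+1}$ and $a_{l+1}<pa_l$.
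Again $\cP^{p^u}_*z\ne0$, a contradiction.

\emph{Step 3.}
By Steps 1 and 2, $a_{l+1}\le pa_l-p$ for all $1\le l<s$. This means
\[
\delta_{l+1}\ge p\delta_l+(2p-1)(p-1).
\]
Hence
\[
\Delta(z)\ge\delta_s\ge(2p-1)(p^{s-1}-1)=r-1+(p-1)(p^{s-1}-2).
\]
This contradicts $\Delta(z)\le r-1$ unless $r=4$ and $(\delta_1,\delta_2)=(0,3)$.
In that case $N'$ is even, and the only other basis word of deficit $3$ has $(\delta_1,\delta_2)=(1,2)$, which Step 1 excludes.
So $z=Q^{2N'-5}Q^{N'-1}x$, and
\[
Sq^4_*z=\binom{2N'-9}{4}Q^{2N'-9}Q^{N'-1}x+\binom{N'-3}{2}Q^{2N'-7}Q^{N'-3}x.
\]
Both words are admissible.
The first coefficient is odd if $N'\equiv0\pmod4$, and the second is odd if $N'\equiv2\pmod4$.
Thus $Sq^4_*z\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition 2.3]
Set $m=N-2\ge3$, so that $k\ge wm+2$.
Let $T_t=\Sigma^qP_t(\Sigma^\infty\Omega^q)(S^N)$, so that $T_0\simeq*$ and $T_w=T$. Let $B_t$ be the fibre of $T_t\to T_{t-1}$.
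By Proposition 2.2(3), $\Sigma^{-q}B_t$ is the Thom spectrum of $(N-q)\rho$, where $\rho$ is the permutation bundle over $\mathcal C(q,t)/\Sigma_t$.
This base has the homotopy type of a finite complex.
For large $e$ and all $t\le w$, the bundle $2p^e\rho$ is therefore oriented and its Thom class is annihilated by all Steenrod operations of positive degree.
Take $N'=N+2p^e$ with $e$ large.
The Thom isomorphism identifies $H_*(B_t)$, with its Steenrod operations, with the part of weight $t$ of $H_*(\Omega^qS^{N'})$.
A class in $H_i(B_t)$ has deficit $t(m+1)+1-i$.

If $t\le w$ and $i\ge w+2$, this deficit is at most $wm-1<q-1$.
So Lemma A.1 shows:
\begin{equation}
\text{if }i\ge w+2\text{ and }H_i(B_t)\ne0,\text{ then }t\text{ is a power of }p\text{ and }i\le t(m+1)+1.
\end{equation}
Let $r=p^s$ be the largest power of $p$ not exceeding $w$.
If $s=0$, then $H_k(T)=0$ because $k>N$. So $H_k(T;\bZ)$ has no $p$-torsion and we are done.

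Let $s\ge1$ and $R=R(r)$. We have
\[
k-R\ge2w+2\ge w+3\qquad\text{and}\qquad k-R\ge\tfrac rp(m+1)+2.
\]
For $r\ne4$ the second inequality follows from $m-\frac12\ge\frac12(m+1)$. For $r=4$ it follows from $4m-2\ge2m+4$.
By (A.4), both maps in $T\to T_r\leftarrow B_r$ are isomorphisms on $H_i$ for $i\ge k-R$.
Classes in $H_k(B_r)$ have deficit $r(m+1)+1-k\le r-1$.

We claim that $H_k(T)$ contains no non-zero class annihilated by all Steenrod operations of positive degree, and that $\ker\beta=\operatorname{im}\beta$ in $H_k(T)$.
If $s\ge2$, the first claim is Lemma A.2, as $q\ge3r+1$.
The second holds because a basis word $\lambda_aJ$ is the Bockstein of the basis word $\mu_aJ$, and $\beta$ is injective on the span of the latter words.
If $s=1$, the only deficits at most $p-1$ that occur are $0$ and $1$. They correspond to $k=p(N-1)+1$ and $k=p(N-1)$.
By regularity, either $H_k(T)=0$, or $p$ is odd and $H_k(T)$ is spanned by $\mu_{(N'-1)/2}x$, whose Bockstein is non-zero.
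Both claims hold in this case too.

By the first claim, the Hurewicz image of every element of $\pi_k(T)$ vanishes mod $p$.
By the second, the finitely generated group $H_k(T;\bZ)$ has no summand $\bZ/p^j$ with $j\ge2$, so its $p$-torsion injects into $H_k(T)$.
Hence $h$ vanishes on elements of $p$-power order.
\end{proof}

\end{document}
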